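\documentclass[preprint,aps,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\Imag}{\mathrm{Im}\,}

\begin{document}
\title{Exact relations for meson behavior, topology and restoration of symmetries in the SU(3) PNJL model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The restoration of chiral and axial symmetries is studied analytically in the three-flavor Polyakov--Nambu--Jona-Lasinio (PNJL) model, for a general Polyakov-loop potential. The gap equations at any vacuum angle $\theta$ are reduced exactly to those at $\theta=0$, which fixes all topological cumulants. We obtain two sum rules that contain no model parameter. One gives the fourth cumulant in terms of the topological susceptibility $\chi$, its quark-mass derivatives and the condensates. The other relates $\chi$ to the phase shifts of the axial partners, and remains valid above the Mott transition. We also prove that the condensates, $\chi$ and the static violation of the Okubo-Zweig-Iizuka rule at temperature $T$ lie between their NJL values at two explicit temperatures in $[T/3,T]$. The Polyakov loop therefore delays restoration at every fixed $T$, and the faster restoration seen on the reduced temperature scale follows from a simple condition on the loop.
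\end{abstract}

\maketitle

\section{Introduction}

Hot QCD matter restores chiral symmetry in a crossover. How much of the U$_A$(1) anomaly survives there, and which observables measure it, is still debated \cite{DingRev,Bonanno}. The usual probes are the degeneracy of meson partners, the $\eta$--$\eta'$ mixing and the dependence of the free energy on the vacuum angle,
\begin{equation}
\Omega(\theta)-\Omega(0)=\tfrac12\chi\,\theta^2\,(1+b_2\theta^2+b_4\theta^4+\dots).
\label{expansion}
\end{equation}

Costa, Ruivo, de Sousa, Hansen and Alberico \cite{Costa} examined these questions in the SU$_f$(3) PNJL model. Solving it numerically for one potential and one parameter set, they found that chiral symmetry is restored faster than in the NJL model when temperatures are measured in units of the crossover temperature. They attributed to this a faster recovery of the Okubo-Zweig-Iizuka (OZI) rule and a steeper fall of the topological susceptibility. The dependence on the regularization was explored in Ref.~\cite{Ruivo}.

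The susceptibility of the three-flavor NJL model has been written as a ring sum \cite{FOO}, through Ward identities \cite{Cui}, and finally in closed form in terms of the condensates \cite{Carlomagno}. The coefficients $b_2$ and $b_4$ have been computed numerically in NJL-type and quark-meson models \cite{Lu,Das,Gong,LiZhang}, and the quartic term is also studied in Ref.~\cite{Carlomagno}. Analytic results exist on either side of the crossover. At low temperature, chiral perturbation theory gives $b_2$ \cite{MaoChiu,GNRV} and relates its magnetic shift to that of the chiral susceptibility \cite{Adhikari}. In the symmetric phase, $b_2\to-1/12$ in the chiral limit if the anomaly survives \cite{Kanazawa,Giordano}. Very recently the response $C=\partial\ln\chi/\partial\ln m_l$ to the light quark mass was measured on the lattice, and found to rise from about 1 to about 2 across the crossover \cite{Ding}.

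In this paper we replace the numerical comparison of Ref.~\cite{Costa} by inequalities valid for a general potential, Eq.~(\ref{sandwich}). We extend the closed formula for $\chi$ to the whole $\theta$ dependence, Eqs.~(\ref{map}) and (\ref{mapO}). We then derive two sum rules, Eqs.~(\ref{spectral}) and (\ref{b2}), which separate the information on axial restoration from that on chiral restoration at all temperatures. To our knowledge these results are new. ``Exact'' always refers to the mean-field and random-phase approximations that define the model; only Sec.~III\,D goes beyond them.

Section II presents the model, its solution at finite $\theta$ and the pseudoscalar propagators. Section III contains the comparison of the two models, the mesonic sum rule, the topological cumulants and their connection with QCD. We conclude in Sec.~IV.

\section{Model and formalism}

\subsection{The three-flavor PNJL model with a vacuum angle}

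We add the angle $\theta$ to the Lagrangian of Ref.~\cite{Costa}:
\begin{eqnarray}
\mathcal L&=&\bar q(i\gamma^\mu D_\mu-\hat m)q+\frac{g_S}{2}\sum_{a=0}^8\left[(\bar q\lambda^aq)^2+(\bar qi\gamma_5\lambda^aq)^2\right]\nonumber\\
&&-K\left\{e^{i\theta}\det[\bar q(1+\gamma_5)q]+e^{-i\theta}\det[\bar q(1-\gamma_5)q]\right\}-\mathcal U(\Phi,\bar\Phi;T).
\end{eqnarray}
Here $\hat m={\rm diag}(m_u,m_d,m_s)$, $D_\mu$ contains the temporal background field with Polyakov loop $\Phi$, and $K$ is the $-g_D$ of Ref.~\cite{Costa}. We take $m_i$, $g_S$ and $K$ positive. The potential $\mathcal U$ is left unspecified. The NJL model corresponds to fixing $\Phi=\bar\Phi=1$.

For illustrations we use the parameters of Ref.~\cite{Costa}: $m_u=m_d\equiv m_l=5.5$~MeV, $m_s=140.7$~MeV, $\Lambda=602.3$~MeV, $g_S\Lambda^2=3.67$ and $K\Lambda^5=12.36$. The vacuum values are then $M_s=549.5$~MeV, $-\langle\bar uu\rangle=(241.9~{\rm MeV})^3$, $-\langle\bar ss\rangle=(257.7~{\rm MeV})^3$, $m_\pi=135.0$~MeV and $m_\eta=514.8$~MeV \cite{Rehberg}. All other numbers below are either quoted or obtained by inserting published values into closed formulas.

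\subsection{Gap equations and their solution at finite $\theta$}

Let $z_i=-\langle\bar q_i(1+\gamma_5)q_i\rangle$, and let $(i,j,k)$ be a permutation of $(u,d,s)$. The complex constituent masses and the grand potential are
\begin{eqnarray}
\mathcal M_i&=&m_i+2g_Sz_i+2Ke^{-i\theta}z_j^*z_k^*,\label{mass}\\
\Omega&=&\mathcal U+\sum_i\Omega_q(|\mathcal M_i|)+g_S\sum_i|z_i|^2+4K\,\Real(e^{i\theta}z_uz_dz_s),\label{Omega}
\end{eqnarray}
where
\begin{equation}
\Omega_q(M)=-2\int_\Lambda\frac{d^3p}{(2\pi)^3}\left[3E+T\ln D_++T\ln D_-\right].
\end{equation}
Here $E=\sqrt{p^2+M^2}$, $y_\pm=e^{-(E\mp\mu)/T}$ and $D_+=1+3\bar\Phi y_++3\Phi y_+^2+y_+^3$. The function $D_-$ has $y_-$ in place of $y_+$, and $\Phi\leftrightarrow\bar\Phi$. The gap equations are $\partial\Omega/\partial\Phi=\partial\Omega/\partial\bar\Phi=0$ and
\begin{equation}
z_i=\mathcal M_i\,J(|\mathcal M_i|),\qquad J(M)=-\frac{\Omega_q'(M)}{M}=\frac{3}{\pi^2}\int_0^\Lambda dp\,\frac{p^2}{E}\,n,
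\label{gap}
\end{equation}
with $n=1-f_\Phi^{(+)}-f_\Phi^{(-)}$ built from the modified Fermi functions. At $\theta=0$ we write $z_i=\sigma_i>0$ and
\begin{equation}
M_i=m_i+2g_S\sigma_i+B_i,\qquad B_i=2K\sigma_j\sigma_k,\qquad A=B_i\sigma_i=2K\sigma_u\sigma_d\sigma_s .
\end{equation}

The problem at finite $\theta$ requires no new gap equation. Suppose that $\sigma_i,\Phi,\bar\Phi$ solve the $\theta=0$ equations for current masses $\tilde m_i$, at some $T$ and $\mu$. Choose any angle $\psi$, and define $m_i>0$, $\varphi_i$ and $\theta$ by
\begin{equation}
m_ie^{i\varphi_i}=\tilde m_i+B_i\left(1-e^{-i\psi}\right),\qquad\theta=\psi+\sum_i\varphi_i .
\label{map}
\end{equation}
Then $z_i=\sigma_ie^{-i\varphi_i}$, with the same $\Phi$ and $\bar\Phi$, solves the equations for masses $m_i$ and angle $\theta$, and
\begin{equation}
\Omega(m,\theta)=\Omega(\tilde m,0)-2A(1-\cos\psi).
\label{mapO}
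\end{equation}

To see this, note that Eq.~(\ref{mass}) gives
\[
\mathcal M_ie^{i\varphi_i}=m_ie^{i\varphi_i}+2g_S\sigma_i+B_ie^{-i\psi}=\tilde m_i+2g_S\sigma_i+B_i ,
\]
which is the constituent mass of the $\theta=0$ solution. Equation~(\ref{gap}) is therefore satisfied. So are the equations for the loop, which involve only $|\mathcal M_i|$. In Eq.~(\ref{Omega}) only the last term changes, from $2A$ to $2A\cos\psi$.

Conversely, for any solution with all $z_i\neq0$, Eq.~(\ref{gap}) makes $\mathcal M_i/z_i$ real, and the same steps define real $\tilde m_i$. Thus Eq.~(\ref{map}) generates all such solutions, provided negative $\tilde m_i$ and unstable $\theta=0$ branches are admitted. If several branches coexist, Eq.~(\ref{mapO}) tells which is lowest. For small $\psi$ one has $m_i=\tilde m_i+O(\psi^2)$ and $d\theta/d\psi\geq1$. Hence a $\theta=0$ solution that is smooth in the masses continues smoothly in $\theta$. Derivatives below refer to this branch.

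Because $\Omega$ is stationary, only its explicit dependence on $m_i$ and $\theta$ contributes to its derivatives:
\begin{equation}
S_i\equiv-m_i\frac{\partial\Omega}{\partial m_i}=m_i|z_i|\cos\varphi_i,\qquad
Q\equiv\frac{\partial\Omega}{\partial\theta}=2K|z_uz_dz_s|\sin\psi=m_i|z_i|\sin\varphi_i .
\label{SQ}
\end{equation}
The last equality is the imaginary part of Eq.~(\ref{map}). It is the alignment condition familiar from chiral Lagrangians \cite{DVW}. To first order, $\psi=Q/A$, $\varphi_i=Q/(m_i\sigma_i)$ and $Q=\chi\theta$. We recover the formula of Ref.~\cite{Carlomagno},
\begin{equation}
\frac1\chi=\frac1A+\sum_i\frac1{m_i\sigma_i}.
\label{chi}
\end{equation}
It is convenient to introduce the shares of $\theta$ taken by each flavor and by the anomalous vertex:
\begin{equation}
x_i=\frac{\chi}{m_i\sigma_i},\qquad x_0=\frac\chi A=1-\sum_ix_i .
\end{equation}
All four are positive and are fixed by $\chi$ and $m_i\sigma_i$. In the vacuum, $\chi^{1/4}=78$~MeV, $A^{1/4}=181$~MeV, $x_l=0.475$, $x_s=0.015$ and $x_0=0.035$.

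\subsection{Pseudoscalar mesons}

Here and in Secs.~III\,A and III\,B we set $\theta=\mu=0$ and $m_u=m_d$, and we assume $0\leq\Phi=\bar\Phi\leq1$. For mesons at rest with $w=P_0^2$, the loop of flavor $i$ is \cite{Rehberg}
\begin{equation}
\Pi_i(w)=\frac3{\pi^2}\int_0^\Lambda dp\,p^2\,\frac{4E_i\,n}{4E_i^2-w},\qquad\Pi_i(0)=\frac{\sigma_i}{M_i}.
\label{Pi}
\end{equation}
The vertices between the densities $\bar q_ii\gamma_5q_i$ are $V_{ii}=2g_S$ and $V_{ij}=-2K\sigma_k$. Their inverse propagator is $\delta_{ij}/\Pi_i-V_{ij}$. Multiplying it by $\sigma_i\sigma_j$ gives
\begin{equation}
N_{ij}(w)=d_i(w)\,\delta_{ij}+A,\qquad d_i(w)=\frac{\sigma_i^2}{\Pi_i(w)}-\sigma_i(M_i-m_i),\qquad d_i(0)=m_i\sigma_i .
\label{N}
\end{equation}
The anomaly is thus a rank-one perturbation. The function $d_l$ is the inverse pion propagator, and $d_s$ is its analog for a connected $\bar ss$ pseudoscalar. In the basis $(\bar uu+\bar dd)/\sqrt2$, $\bar ss$, the $\eta$--$\eta'$ block is
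\begin{equation}
\hat N=\begin{pmatrix}d_l+2A&\sqrt2A\\ \sqrt2A&d_s+A\end{pmatrix}.
\label{block}
\end{equation}
A measure of OZI violation that exists at every temperature is the correlation coefficient $\rho$ of the light and strange densities at zero momentum. From $\hat N^{-1}(0)$,
\begin{equation}
\rho^2=\frac{2B_l}{m_l+2B_l}\;\frac{B_s}{m_s+B_s}.
\label{rho}
\end{equation}

Two different quantities have been called the susceptibility of this model. The ring sum of Ref.~\cite{FOO} is the correlator of the 't~Hooft operator that plays the role of the topological charge density. In our notation it equals
\[
A^2\sum_{ij}[N^{-1}(0)]_{ij}=A-\chi ,
\]
which is $(179~{\rm MeV})^4$ in the vacuum. This is of the size of the pure-gauge susceptibility in the Witten-Veneziano formula \cite{WV}, the one discussed in Ref.~\cite{Costa}. The susceptibility with dynamical quarks is $\chi$. Our inequalities apply to both.

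\section{Analytical results}

\subsection{NJL vs PNJL: Bounds on the restoration}

A small Polyakov loop is known to postpone chiral restoration \cite{Fukushima}. We now quantify this. With $\epsilon=E/T$ and $y=e^{-\epsilon}$, the occupation factor is
\begin{equation}
n=\tanh\frac{\ell}{2},\qquad \ell(\epsilon,\Phi)=\epsilon+\ln\frac{1+2\Phi y+\Phi y^2}{\Phi+2\Phi y+y^2}.
\end{equation}
Each mode therefore behaves as an NJL mode at temperature $T/r$, where $r(\epsilon,\Phi)=\ell/\epsilon$. This ratio decreases with $\Phi$. Setting $c=\cosh\epsilon$,
\begin{equation}
\frac{\partial\ell}{\partial\epsilon}=1+2(1-\Phi)\,\frac{1+\Phi+2\Phi c}{4\Phi c^2+4\Phi(1+\Phi)c+4\Phi^2+(1-\Phi)^2}.
\end{equation}
The $c$ derivative of the last fraction has the numerator
\[
-2\Phi\,[4\Phi c^2+4(1+\Phi)c+1+6\Phi-3\Phi^2]\leq0 .
\]
So $\ell$ is concave in $\epsilon$, vanishes at $\epsilon=0$ and has slope at least 1. It follows that $r$ does not increase with $\epsilon$. If $E_*$ bounds the quark energies below the cutoff, then for all modes
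\begin{equation}
1\leq r_1\leq r\leq r_0\leq3,\qquad r_0=\frac{3+\Phi}{1+3\Phi},\qquad r_1=r(E_*/T,\Phi).
\label{r}
\end{equation}

Write the NJL gap equations at temperature $\tau$ as $\sigma=G_\tau(\sigma)$, with
\[
G_{\tau,i}(\sigma)=\frac3{\pi^2}\int_0^\Lambda dp\,p^2\,\frac{M_i}{E_i}\tanh\frac{E_i}{2\tau}.
\]
This map is continuous and bounded by $\Lambda^3/\pi^2$. It decreases with $\tau$. It increases with every $\sigma_j\geq0$, because $M_i$ does and both factors in the integrand increase with $M_i$.

By Eq.~(\ref{r}), any positive PNJL solution obeys $G_{T/r_1}(\sigma)\leq\sigma\leq G_{T/r_0}(\sigma)$ in each component. Iterating $G_{T/r_1}$ from $\sigma$ gives a decreasing sequence, which converges to an NJL solution below $\sigma$. Iterating $G_{T/r_0}$ gives an increasing bounded sequence, which converges to an NJL solution above $\sigma$.

We assume that the positive NJL solution is unique at each temperature, as in a crossover. (Otherwise, use the smallest solution on the left below and the largest on the right.) The same iteration shows that it decreases with $\tau$. Hence, for every observable $O$ that is a nondecreasing function of the condensates,
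\begin{equation}
\boxed{\;O^{\rm NJL}(T/r_1)\;\leq\;O^{\rm PNJL}(T)\;\leq\;O^{\rm NJL}(T/r_0).\;}
\label{sandwich}
\end{equation}
This covers $\sigma_i$ and $M_i$ for all flavors. It also covers $A$, $\chi$, the OZI violation $\rho$, the ratio $A/\chi=1+\sum_iB_i/m_i$, and $A-\chi=A(1-x_0)$. Since $M_i$ never exceeds its vacuum value, we may take $E_*=815.3$~MeV for the parameters above.

The first consequence is that $O^{\rm PNJL}(T)\geq O^{\rm NJL}(T)$. No potential $\mathcal U$ can lower the susceptibility below its NJL value at the same temperature. As $T\to\infty$ the NJL condensates behave as $m_i\Lambda^3/(2\pi^2T)$. For constant couplings and every $\mathcal U$, therefore, $\chi$ is of order $T^{-3}$ and $\ln(A/\chi)$ is of order $T^{-2}$. The lattice finds roughly $\chi\propto T^{-8}$ \cite{Borsanyi}. This limit lies outside the range of the model, but the inequality holds throughout that range: an excess of $\chi^{\rm NJL}$ over the data cannot be repaired by adjusting $\mathcal U$.

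The second consequence concerns the reduced temperature. Let $\lambda$ be the ratio of the PNJL and NJL crossover temperatures. At equal $T/T_c^\chi$, all the above observables are smaller in the PNJL model if $r_0<\lambda$, that is, if
\begin{equation}
\Phi>\frac{3-\lambda}{3\lambda-1}.
\label{criterion}
\end{equation}
They are all larger if $r_1>\lambda$. The passage from the second regime to the first is the faster restoration found in Ref.~\cite{Costa}.

Both conditions can be checked without solving the gap equations. We take from Ref.~\cite{Costa} the value $\lambda=250/196$, for which Eq.~(\ref{criterion}) reads $\Phi>0.61$, and the potential \cite{Roessner}
\[
\mathcal U/T^4=-\tfrac12\alpha\Phi^2-\beta\ln[(1-\Phi)^3(1+3\Phi)] .
\]
Here $\alpha=3.51-2.47t+15.2t^2$, $\beta=1.75t^3$ and $t=270~{\rm MeV}/T$.

The quark term in $\Omega$ decreases with $\Phi$, so the minimum of $\Omega$ lies above that of $\mathcal U$. For $t<1$ this gives $\Phi\geq(1+\sqrt{4-36\beta/\alpha})/3$. The bound increases with $T$ and equals $0.63$ at $1.25\,T_c^\chi$. The PNJL model is thus the more restored one for \emph{all} $T\geq1.25\,T_c^\chi$.

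On the other side, the equation for the loop is
\[
\Phi\left[\frac{12\beta}{(1-\Phi)(1+3\Phi)}-\alpha\right]=\frac{12}{T^3}\sum_i\int_\Lambda\frac{d^3p}{(2\pi)^3}\,\frac1{2\cosh(E_i/T)+3\Phi-1}.
\]
Its left side is at least $\Phi(9\beta-\alpha)$. Its right side is at most
\[
\frac{18}{\pi^2}\int_0^\infty\frac{\epsilon^2\,d\epsilon}{2\cosh\epsilon-1}=\frac{20\pi}{9\sqrt3}.
\]
At $0.75\,T_c^\chi$ one has $9\beta-\alpha=15.56$, so $\Phi<0.26$ and $r_1>1.30>\lambda$. There the PNJL model is the less restored one.

\subsection{Mesonic masses and mixing angle}

Above the Mott transition the mesons dissolve into the continuum, and their masses depend on a prescription. Their phase shifts, as used in the Beth-Uhlenbeck approach \cite{Hufner}, remain well defined. Let $\delta_\pi$, $\delta_{\bar ss}$ and $\delta_{\eta\eta'}$ be minus the arguments of $d_l$, $d_s$ and $\det\hat N$ at $w+i0$, taken to vanish at $w=0$. Consider
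\begin{equation}
\Delta(w)=\frac{\det\hat N}{d_ld_s}=1+A\left(\frac2{d_l}+\frac1{d_s}\right),\qquad
\xi(w)=\frac{\arg\Delta(w+i0)}\pi=\frac{\delta_\pi+\delta_{\bar ss}-\delta_{\eta\eta'}}{\pi}.
\end{equation}
The function $\xi$ is the spectral shift \cite{Krein} between the $\eta$--$\eta'$ system and its axial partners.

Since $n>0$, Eq.~(\ref{Pi}) gives $\Imag\Pi_i>0$ for $\Imag w>0$. Then $\Imag d_i<0$ and $\Imag\Delta>0$. So $\ln\Delta$ is analytic in the upper half plane, and $0\leq\xi\leq1$.

For real $w\leq0$ one has $0<\Pi_i(w)\leq\Pi_i(0)$, so $d_i>0$ and $\xi=0$. At large $|w|$ the cutoff makes $\Pi_i$ analytic and proportional to $1/w$, so $\Delta=1+O(1/w)$. The exponential representation of such functions \cite{Krein} then reads
\[
\ln\Delta(w)=\int_0^\infty\frac{\xi(w')\,dw'}{w'-w}.
\]
By Eqs.~(\ref{chi}) and (\ref{N}), $\Delta(0)=A/\chi=1/x_0$. We obtain
\begin{equation}
\boxed{\;\frac1\pi\int_0^\infty\frac{dw}{w}\left(\delta_\pi+\delta_{\bar ss}-\delta_{\eta\eta'}\right)=-\ln\Big(1-\sum_i\frac{\chi}{m_i\sigma_i}\Big).\;}
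\label{spectral}
\end{equation}

If all four states were narrow, the left side would be $\ln[m_\eta^2m_{\eta'}^2/(m_\pi^2m_{\bar ss}^2)]$. This is the determinant relation of the large-$N_c$ mass matrix \cite{WV,DVW}. Equation~(\ref{spectral}) needs no narrow states and holds at every temperature. It complements the Ward identities between $\chi$ and the static susceptibilities \cite{GNR,Cui} by constraining the spectrum.

The integrand is nonnegative, so no cancellation is possible. The integrated splitting of the axial partners tends to zero \emph{if and only if} $\chi/(m_i\sigma_i)\to0$ for every flavor. A fall of $\chi$ alone, however steep, does not signal axial restoration in the spectrum. By Sec.~III\,A the splitting is positive at every finite $T$, and it is never smaller in the PNJL model than in the NJL model at the same $T$.

Suppose now that the pion and the $\eta$ are bound. For $m_\pi^2<w<m_\eta^2$ one has $d_l<0$, while $\hat N$ is still positive definite. Applying this to the vector $(1,-\sqrt2)$ gives $d_l+2d_s>0$, so $d_s>0$. Thus $\Delta<0$ and $\xi=1$ on this interval, and Eq.~(\ref{spectral}) implies
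\begin{equation}
\frac{m_\eta^2}{m_\pi^2}\leq\Big(1-\sum_i\frac{\chi}{m_i\sigma_i}\Big)^{-1}.
\end{equation}
In the vacuum this interval supplies $2.68$ of the total $3.36$ in Eq.~(\ref{spectral}).

The quark couplings of the $\eta$ are proportional to $\sigma_iu_i/\Pi_i$, where $u$ is the null vector of $\hat N(m_\eta^2)$. The second row of Eq.~(\ref{block}) then gives the mixing angle of Ref.~\cite{Costa},
\begin{equation}
\tan(\theta_P+54.74^\circ)=\sqrt2\;\frac{\sigma_s\Pi_l}{\sigma_l\Pi_s}\;\frac{A}{A+d_s}\bigg|_{w=m_\eta^2}.
\end{equation}
At this point $\hat N$ is positive semidefinite with a nonzero off-diagonal entry, so $A+d_s>0$. A bound $\eta$ therefore has $-54.74^\circ<\theta_P<35.26^\circ$, and never reaches either ideal value.

\subsection{Topological susceptibility and higher cumulants}

We now allow any $T$, $\mu$ and quark masses. Eliminating the angles from Eq.~(\ref{SQ}) gives a closed first-order equation for $\Omega(m,\theta)$ near $\theta=0$:
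\begin{equation}
\theta=\sum_i\arctan\frac{Q}{S_i}+\arcsin\Bigg[\frac{Q}{2K}\prod_i\frac{m_i}{\sqrt{S_i^2+Q^2}}\Bigg].
\label{master}
\end{equation}
It does not contain $\mathcal U$, $g_S$, $\Lambda$, $T$ or $\mu$. At order $\theta^{2n-1}$, the $2n$th derivative of $\Omega$ enters linearly with a coefficient proportional to $1/\chi$. All other terms involve lower derivatives and their mass dependence. Every cumulant is thus determined recursively by the $\theta=0$ equation of state.

To obtain $b_2$, let $C_i=\partial\ln\chi/\partial\ln m_i$. Equation~(\ref{expansion}) gives $Q=\chi\theta(1+2b_2\theta^2)$ and $S_i=m_i\sigma_i(1-\frac12x_iC_i\theta^2)$, up to higher orders. The terms of Eq.~(\ref{master}) become
\begin{eqnarray*}
\varphi_i&=&x_i\theta\left[1+\left(2b_2+\tfrac12x_iC_i-\tfrac13x_i^2\right)\theta^2\right],\\
\psi&=&x_0\theta\Big[1+\Big(2b_2+\tfrac12\sum_ix_i(C_i-x_i)+\tfrac16x_0^2\Big)\theta^2\Big].
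\end{eqnarray*}
The cubic terms must add to zero, so
\begin{equation}
b_2=-\frac1{12}\Big(x_0^3+\sum_ix_i^3\Big)-\frac14\sum_ix_i(x_i+x_0)(C_i-x_i).
\label{b2a}
\end{equation}
With $p_n=\sum_ix_i^n$ and $x_0=1-p_1$, one has
\[
x_0^3+p_3+3\sum_ix_i(x_i+x_0)(1-x_i)=1-p_1^3+3p_1p_2-2p_3=1-6x_ux_dx_s .
\]
Equation~(\ref{b2a}) then takes the form
\begin{equation}
\boxed{\;b_2=-\frac1{12}+\frac12x_ux_dx_s+\frac14\sum_ix_i(x_i+x_0)(1-C_i).\;}
\label{b2}
\end{equation}
The coupling $K$ has dropped out, and only observables remain. For $x_0=0$ and mass-independent condensates, $C_i=x_i$ and one recovers the leading chiral result $b_2=-\sum_ix_i^3/12$ \cite{MaoChiu}.

Differentiating Eq.~(\ref{chi}) gives $C_i-x_i=m_i\sum_j\chi^S_{ij}v_j$. Here $v_j=(x_j+x_0)/\sigma_j$, and $\chi^S_{ij}=\partial\sigma_j/\partial m_i$ is the scalar susceptibility, including the response of the Polyakov loop. Therefore
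\begin{equation}
b_2=-\frac1{12}\Big(x_0^3+\sum_ix_i^3\Big)-\frac\chi4\sum_{ij}v_i\chi^S_{ij}v_j\;\leq\;-\frac1{192}.
\label{b2S}
\end{equation}
The inequality holds in any stable state. There $\chi^S$ is positive semidefinite, and the cubes of four positive numbers with unit sum add to at least $1/16$. Equation~(\ref{b2S}) also shows that $b_2\to-\infty$ with the scalar susceptibility at a critical point, unless the soft mode is orthogonal to $v$. This accounts for the peaks found numerically in Refs.~\cite{Gong,LiZhang}.

For $m_u=m_d$ let $C=C_u+C_d$. The strange share $x_s$ is about a percent in the vacuum. Dropping it, which is exact for two flavors, gives
\begin{equation}
b_2+\frac1{12}=\frac{(1-x_0^2)(2-C)}{16}=\frac12x_l(1-x_l)^2(1-R),
\label{b2two}
\end{equation}
where $R=\partial\ln\sigma_l/\partial\ln m_l$ is the ratio of the $\sigma$ and $\pi$ susceptibilities.

The departure from the dilute instanton gas value $-1/12$ thus factorizes. The factor $1-R$ vanishes when the chiral partners degenerate. The factor $x_l$ vanishes when the axial partners do, by Eq.~(\ref{spectral}). Either condition suffices, so observing $b_2=-1/12$ does not imply that the anomaly has become weak.

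Equations~(\ref{SQ}) and (\ref{master}) use only stationarity with respect to the phases of the $z_i$. They hold in any mean-field model whose potential depends on those phases only through
\[
-\sum_im_i\,\Real z_i-2K\,\Real\Big(e^{i\theta}\prod_iz_i\Big).
\]
This allows an independent check. In the two-flavor quark-meson model, $x_0=m_\pi^2/m_\eta^2$ and $R=m_\pi^2/m_\sigma^2$ in terms of curvature masses. Table~\ref{check} compares Eq.~(\ref{b2two}) with the numerical results of Li and Zhang \cite{LiZhang}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}\hline\hline
$m_\sigma$ [MeV]&500&800&1000\\ \hline
Eq.~(\ref{b2two})&$-0.022461$&$-0.0194023$&$-0.0186965$\\
Ref.~\cite{LiZhang}&$-0.022461$&$-0.0194023$&$-0.0186965$\\ \hline\hline
\end{tabular}
\caption{\label{check}Vacuum $b_2$ in the quark-meson model with $m_\pi=138$~MeV and $m_\eta=574$~MeV.}
\end{table}

\subsection{Connection with QCD}

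When $x_0^2\ll1$, Eq.~(\ref{b2two}) reduces to $b_2=-(3C-2)/48$. This part of the sum rule has a counterpart in QCD with a chirally symmetric regularization.

As in Ref.~\cite{Giordano}, rotate $\theta$ into a scalar source $u=m\cos(\theta/2)$ and a pseudoscalar source $v=m\sin(\theta/2)$ for two light quarks of mass $m$. By parity the free energy has the expansion
\[
F_0(u)-\tfrac12\chi_\eta(u)v^2-\tfrac1{24}\chi_\eta^{(4)}(u)v^4+\dots,
\]
where $\chi_\eta$ and $\chi^{(4)}_\eta$ are the connected two- and four-point susceptibilities of the light isoscalar pseudoscalar density. The orders $\theta^2$ and $\theta^4$ give
\begin{eqnarray*}
4\chi&=&-mF_0'-m^2\chi_\eta,\\
192\,\chi b_2&=&mF_0'+3m^2F_0''+4m^2\chi_\eta+6m^3\chi_\eta'-m^4\chi_\eta^{(4)} .
\end{eqnarray*}
The first line is the known Ward identity \cite{GNR}. Using it and its mass derivative to eliminate $F_0$, we find without approximation
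\begin{equation}
b_2=-\frac{3C-2}{48}+\frac{3m^3\chi_\eta'-m^4\chi_\eta^{(4)}}{192\,\chi}.
\label{QCD}
\end{equation}

Assume that the $\eta$ channel is not critical, in the sense that $\chi_\eta$, $m\chi_\eta'$ and $m^2\chi_\eta^{(4)}$ stay bounded as $m\to0$. The last term is then $O(m^2/\chi)$. At a second-order chiral transition with condensate scaling $-F_0'\propto m^{1/\delta}$, the Ward identity gives $\chi\propto m^{1+1/\delta}$. Hence $C\to1+1/\delta$ and
\begin{equation}
b_2(T_c)\to-\frac{1+3/\delta}{48}\simeq-0.034
\end{equation}
for the O(4) exponent $\delta\simeq4.8$ \cite{Engels}. We have not proved the assumption in QCD. It expresses the survival of the anomaly at $T_c$, so this value offers a test of that scenario.

At finite quark mass, Eq.~(\ref{b2two}) turns the lattice data of Ref.~\cite{Ding}, taken at $m_\pi\simeq220$~MeV, into model predictions. At $T=168.5$~MeV, the value $C\simeq1.5$ (at one lattice spacing) gives $b_2\simeq-0.05$ if $x_0^2\ll1$. At $T\simeq211$~MeV, the continuum value $C=1.81(10)$ places $b_2$ between $-1/12$ and $-0.071(6)$, whatever $x_0$ is. Both predictions neglect $x_s$ and can be tested on the same gauge configurations.

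\section{Summary and Conclusions}

We have obtained exact relations among the observables used to study the restoration of symmetries in the SU$_f$(3) PNJL model.

At zero density the Polyakov loop lowers the temperature felt by the quarks by a factor between 1 and 3. This gives two-sided bounds on the condensates, the topological susceptibility and the static OZI violation. The faster restoration reported in Ref.~\cite{Costa} is a property of the reduced temperature scale, and it is guaranteed once the loop exceeds the threshold (\ref{criterion}). At fixed temperature the loop can only delay restoration.

The full $\theta$ dependence follows from the $\theta=0$ solution, at any temperature and density. The two sum rules then identify what the topological observables measure. The ratios $\chi/(m_i\sigma_i)$ fix the integrated splitting of the axial partners, also in the continuum. The quantity $b_2+1/12$ is, up to strange-quark corrections, the product of an axial and a chiral breaking factor.

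The bounds of Sec.~III\,A and the spectral sum rule were derived at $\mu=0$, with the cutoff applied to the thermal terms as in Ref.~\cite{Costa}. We have not treated the scalar mixing angle or the magnitude of the meson-quark couplings. Mesonic fluctuations are absent from the model, and Eq.~(\ref{QCD}) isolates the correlators that decide how accurately its relation between $b_2$ and $C$ holds in QCD.

\end{document}
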